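\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\ee}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{question}[theorem]{Question}

\title{Fourth moments of shifted character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic formula for the fourth moment of
$$\sum_{M<n\le M+N}\chi(n)$$
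over the non-principal characters modulo a large prime $p$, valid for every shift $M$ as soon as $\min(N,p/N)\to\infty$. The moment is the Gaussian value $2N^2$ plus an explicit logarithmic term governed by the rational approximations to $M/p$. We also show that the moment is $O(N^2\log q)$ for every modulus $q$ and every interval. This gives the optimal error term in the formula of Ayyad, Cochrane and Zheng for the number of solutions of $x_1x_2\equiv x_3x_4$ in a box.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $p$ is a large prime, $q\ge2$ is an arbitrary modulus, and $I$ is a set of $N\ge1$ consecutive integers, which we call an interval of length $N$. Put
$$\cM_4(q;I):=\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}\Big|\sum_{n\in I}\chi(n)\Big|^4.$$
In 1996, Ayyad, Cochrane and Zheng \cite{ACZ} proved the widely used estimate
\begin{equation}\label{acz}
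\cM_4(p;I)\ll N^2(\log p)^2,
\end{equation}
uniformly in the position of $I$. They also showed that $\cM_4(p;[1,N])\sim\frac{12}{\pi^2}N^2\log N$ when $N\to\infty$ with $N\le\sqrt p$. Thus one logarithm in \eqref{acz} is needed, and the problem is whether the second one is.

Garaev and Garcia \cite{GG} removed the second logarithm for $N\le\sqrt p\exp(O(\sqrt{\log p}))$. The bound $\cM_4(p;I)\ll p^2$ of Montgomery and Vaughan \cite{MV79} removes it for $N\ge p/\sqrt{\log p}$. For general moduli, Cochrane and Shi \cite{CS} obtained
$$\cM_4(q;I)\ll 8^{\omega(q)}\tau(q)(\log q)^3(\log\log q)^7N^2$$
for large $q$, and this was sharpened by Kerr \cite{Kerr}. For the initial interval $[1,N]$, asymptotic formulae reaching across the threshold $N=\sqrt p$ are the subject of the very recent preprint \cite{Fourth}, and we claim no novelty in that case.

Our concern here is with intervals in \emph{arbitrary} position. For these, the congruence $x_1x_2\equiv x_3x_4\bmod p$ need not reduce to an equation even when $N$ is small, and the size of the moment turns out to depend on the position in a Diophantine way. To describe this dependence, let $\psi(b):=b\prod_{\ell\mid b}(1+1/\ell)$, where $\ell$ always denotes a prime, and let
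\begin{equation}\label{Psi}
\Psi(t):=\int_{-1}^1\big(\operatorname{meas}\{y\in\R:\ |y-t|\le\tfrac12,\ |\rho y-t|\le\tfrac12\}\big)^2\,d\rho.
\end{equation}
This is a continuous even function. A direct integration gives
$$\Psi(t)=\begin{cases}
2-2t+\frac12(1-2t)^2\log\frac{1+2t}{1-2t},&0\le t<\frac12,\\[3pt]
2t-\frac12(4t^2-1)\log\frac{2t+1}{2t-1},&t>\frac12.
\end{cases}$$
In particular $\Psi(t)\le\Psi(0)=2$, $\Psi(\frac12)=1$, and $\Psi(t)\sim1/(3t)$ as $t\to\infty$, so that $\Psi(t)\asymp(1+|t|)^{-1}$. If $c$ is the midpoint of $I$, we set
\begin{equation}\label{delta}
\delta(I):=\max_{a/b}\ \frac1{\psi(b)}\,\Psi\Big(\frac{c-ap/b}{N}\Big),
\end{equation}
where $a/b$ runs over all reduced fractions with $b\ge1$.

\begin{theorem}\label{thm:main}
Let $L:=\min(N,p/N)$. As $L\to\infty$, we have
$$\cM_4(p;I)=(1+o(1))\Big(2+\frac{12}{\pi^2}\,\delta(I)\log L\Big)N^2,$$
uniformly over all primes $p$ and all intervals $I$ of length $N$.
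\end{theorem}

So the moment takes the Gaussian value $(2+o(1))N^2$ exactly when $\delta(I)\log L\to0$. This happens, for example, if $I$ starts at $\lfloor\sqrt2\,p\rfloor$. If instead $I$ starts at $\lfloor ap/b\rfloor$ for a fixed reduced fraction $a/b$, then the moment is asymptotic to $\frac{12}{\pi^2\psi(b)}N^2\log L$.

Our second result removes the extra logarithm from \eqref{acz} for all moduli at once.

\begin{theorem}\label{thm:upper}
For every $q\ge2$ and every interval $I$ of length $N$, we have
$$\cM_4(q;I)\ll N^2\log q,$$
with an absolute implied constant.
\end{theorem}

\begin{corollary}\label{cor:box}
For $1\le i\le4$, let $I_i$ be an interval of length $N_i$ containing $N_i^*$ integers coprime to $q$. The number of solutions of $x_1x_2\equiv x_3x_4\bmod q$ with $x_i\in I_i$ and $\gcd(x_i,q)=1$ is
$$\frac{N_1^*N_2^*N_3^*N_4^*}{\varphi(q)}+O\big(\sqrt{N_1N_2N_3N_4}\,\log q\big).$$
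As $q\to\infty$ through the primes, the least admissible implied constant tends to $12/\pi^2$.
\end{corollary}

Let us outline the proofs. For $N\le\sqrt q$, we sort the solutions by the ratio $\lambda=x_1/x_3\bmod q$, and study the lattice $\{(u,v):u\equiv\lambda v\bmod q\}$. Such lattices are a familiar tool in this subject; see \cite{AC,Kon}. For $N\ge\sqrt q$, we cut $I$ into smooth pieces and apply Poisson summation. This turns a long shifted sum into a short \emph{mixed} sum, of the shape $\sum_m\overline\chi(m)e(-mc/q)$. Theorem~\ref{thm:upper} follows in Section~\ref{sec:upper}, once we save a factor $\varphi(q)/q$ to pay for the imprimitive characters.

Wang and Xu \cite{WX} used this duality in the opposite direction, to bound the fourth moment of smoothed mixed character sums under a Diophantine condition. We use two further techniques from their paper. Lemma~\ref{lem:count} is a version of their pigeonhole bound \cite[Lemma~4.3]{WX} that needs no Diophantine hypothesis, and \eqref{identity} is their quadratic identity \cite[Lemma~3.2]{WX} in different coordinates.

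In Theorem~\ref{thm:main}, the logarithmic term comes from the ratios $\lambda=u/v$ of height at most about $L$ with $u\equiv v\bmod b$. It is the same sum on both sides of the duality, and we evaluate it in Section~\ref{sec:log}. The most delicate range is $N\asymp\sqrt p$, where neither side is short. There we use Weil's bound for Kloosterman sums to show that the additive twist cancels the remaining solutions.

\begin{remark}
The hypothesis $L\to\infty$ cannot be dropped from Theorem~\ref{thm:main}: the moment is at most $1$ when $N=1$, and it vanishes when $N=p$. However, the upper bound $\cM_4(p;I)\ll N^2(1+\delta(I)\log L)$ holds for all $1\le N\le p$, by Proposition~\ref{prop:smooth}.
\end{remark}

Theorem~\ref{thm:upper} is best possible for primes, but probably not for moduli with many small prime factors. This suggests the following.

\begin{question}
What is the analogue of Theorem~\ref{thm:main} for composite moduli? In particular, is $\cM_4(q;I)\ll(\varphi(q)/q)^4N^2\log q$ for all $q$ and $I$?
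\end{question}

Logarithms have also been removed from two neighbouring problems. Ayyad, Cochrane and Zheng asked whether every box of volume $Cp^2$ contains a solution of the congruence, and Bourgain showed in unpublished work that it does (see \cite{Gar}). Kerr, Punch and Trudgian \cite{KPT} recently eliminated the logarithm from the Burgess bound for prime moduli. In the $t$-aspect, a Diophantine condition on the shift appears in the work of Heap and Sahay \cite{HS} on the fourth moment of the Hurwitz zeta function.

\section{Upper bound for general moduli}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. We write $e(x)=e^{2\pi ix}$ and $\hat w(y)=\int_\R w(x)e(-xy)\,dx$, and $\|x\|$ is the distance from $x$ to $\Z$. For an absolutely summable sequence $f$ on $\Z$, define the seminorm
$$\cN_q(f):=\Big(\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \chi\ \mathrm{primitive}}}\Big|\sum_nf(n)\chi(n)\Big|^4\Big)^{1/4}.$$
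Thus $\cM_4(p;I)=\cN_p(\mathbf 1_I)^4$. We begin with a standard fact.

\begin{lemma}[Lattice points]\label{lem:lattice}
Let $\Lambda\subset\R^2$ be a lattice of covolume $D$, and let $\mathcal B$ be a rectangle centred at the origin. Then either the points of $\Lambda\cap\mathcal B$ are all multiples of one primitive vector of $\Lambda$, or there are $O(\operatorname{area}(\mathcal B)/D)$ of them.
\end{lemma}

\begin{proof}
If there are $n\ge3$ points, not all collinear, then their convex hull splits into at least $n-2$ lattice triangles, each of area at least $D/2$.
\end{proof}

\begin{lemma}[Short sums]\label{lem:short}
Let $1\le T\le\sqrt q$. If $|f|\le1$ and $f$ is supported on a segment of length $T$, then
$$\frac1{\varphi(q)}\sum_{\chi\bmod q}\Big|\sum_nf(n)\chi(n)\Big|^4\ll\frac{\varphi(q)}q\,T^2\log q.$$
\end{lemma}

\begin{proof}
For $\lambda\in(\Z/q\Z)^\times$, let $r(\lambda)$ count the pairs $(x,y)$ of integers in the segment with $\gcd(xy,q)=1$ and $x\equiv\lambda y\bmod q$. By orthogonality, the left-hand side is at most $\sum_\lambda r(\lambda)^2$. The terms with $r(\lambda)\le1$ contribute $O(T^2)$.

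Let $h(\lambda)$ be the least sup-norm of a nonzero vector in the lattice $\{(u,v)\in\Z^2:u\equiv\lambda v\bmod q\}$, which has covolume $q$. The difference of two pairs counted by $r(\lambda)$ lies in this lattice and in $[-T,T]^2$. So if $r(\lambda)\ge2$, then $h(\lambda)\le T$, and Lemma~\ref{lem:lattice} gives
\begin{equation}\label{rbound}
r(\lambda)\ll1+\frac T{h(\lambda)}+\frac{T^2}q\ll\frac T{h(\lambda)}.
\end{equation}
Take a shortest vector $(u,v)$. Since $\lambda$ is a unit and $T<q$, we have $uv\ne0$ and $\gcd(u,q)=\gcd(v,q)=:d$. Write $(u,v)=d(u',v')$ and $m=q/d$. The pair $(u',v')$ determines $\lambda\bmod m$, which leaves $\varphi(q)/\varphi(m)\le d$ choices for $\lambda$. Hence
\begin{equation}\label{hsum}
\sum_{h(\lambda)\le T}\frac1{h(\lambda)^2}\le\sum_{dm=q}\frac{\varphi(q)}{\varphi(m)d^2}\sum_{\substack{0<|u'|,|v'|\le T\\ \gcd(u'v',m)=1}}\frac1{\max(|u'|,|v'|)^2}.
\end{equation}
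By the upper bound sieve \cite[\S3.2]{MVbook}, the number of positive integers $n\le Y$ coprime to $m$ is $\ll Y\prod_{\ell\mid m,\,\ell\le Y}(1-1/\ell)$. For $Y\ge\log q$ this is $\ll Y\varphi(m)/m$, because $m$ has $O(\log q)$ prime factors. Summing dyadically, the inner sum in \eqref{hsum} is
$$\ll\log\log9q+(\varphi(m)/m)^2\log q.$$
Therefore \eqref{hsum} is
$$\ll\log\log9q\sum_{d\mid q}\frac1d+\frac{\varphi(q)\log q}{q^2}\sum_{m\mid q}\varphi(m)\ll(\log\log9q)^2+\frac{\varphi(q)}q\log q.$$
The last term dominates, since $q/\varphi(q)\ll\log\log9q$. The lemma now follows from \eqref{rbound}.
\end{proof}

For a function $w$ on $\R$, let $w[c,T]$ be the sequence $n\mapsto w((n-c)/T)$. If $w$ is a Schwartz function and $\chi\bmod q$ is primitive, with Gauss sum $\mathfrak g(\chi)$, then Poisson summation gives
$$\sum_nw\Big(\frac{n-c}T\Big)\chi(n)=\frac{T\mathfrak g(\chi)}q\sum_m\overline\chi(m)\,\hat w\Big(\frac{mT}q\Big)e\Big(-\frac{mc}q\Big).$$
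Putting $X=q/T$ and $\theta=c/q$, we obtain the duality
\begin{equation}\label{dual}
\frac{\cN_q(w[c,T])^4}{T^2}=\frac{\cN_q(f)^4}{X^2},\qquad\text{where } f(m):=\hat w(m/X)e(-m\theta).
\end{equation}

To pass from smooth weights to intervals, fix a smooth $\beta\colon\R\to[0,1]$ that vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Define
$$V_j(x):=\beta\big(2^j(\tfrac12+x)\big)\,\beta\big(2^j(\tfrac12-x)\big),\qquad U_\pm(x):=\beta(\mp2x)-\beta(\mp x).$$
If $I$ has midpoint $c$, then $V_j[c,N]=\mathbf 1_I$ once $2^j\ge N$. Telescoping, we get for every $J\ge0$ that
\begin{equation}\label{dyadic}
\mathbf 1_I-V_J[c,N]=\sum_{\substack{j\ge J\\ 2^j<N}}\ \sum_\pm U_\pm\big[c\pm\tfrac N2,\,2^{-j}N\big].
\end{equation}

\begin{proposition}\label{prop:primitive}
If $N\le q$, then $\cN_q(\mathbf 1_I)^4\ll\frac{\varphi(q)}qN^2\log q$.
\end{proposition}

\begin{proof}
Let $w$ be a Schwartz function and $1\le T\le q$. We claim that
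$$\cN_q(w[c,T])\ll_wT^{1/2}\Big(\frac{\varphi(q)}q\log q\Big)^{1/4}.$$
If $T\le\sqrt q$, cut $\R$ into segments of length $T$, apply Lemma~\ref{lem:short} to each, and sum using the triangle inequality and the decay of $w$. If $T>\sqrt q$, then $1\le X<\sqrt q$, and the same argument applies to the sequence $f$ in \eqref{dual}. This proves the claim. Inserting it in \eqref{dyadic} with $J=0$ gives a convergent geometric series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:short}, we may assume $N>\sqrt q$. Suppose that $\chi\ne\chi_0$ is induced by the primitive character $\chi_1\bmod q_1$, where $q=q_1q_2$ and $q_1>1$. Then
$$\sum_{n\in I}\chi(n)=\sum_{d\mid q_2}\mu(d)\chi_1(d)\sum_{n:\,dn\in I}\chi_1(n).$$
After discarding complete periods, the inner sum runs over an interval (possibly empty) of length at most $\min(q_1,N/d+1)$. Since $2^{\omega(q)}\ll q^{1/4}<N^{1/2}$, we have
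$$\sum_{d\mid q_2}\mu(d)^2(N/d+1)^{1/2}\ll N^{1/2}\prod_{\ell\mid q_2}(1+\ell^{-1/2}).$$
So Proposition~\ref{prop:primitive} and Minkowski's inequality give
$$\sum_{\chi\ne\chi_0}\Big|\sum_{n\in I}\chi(n)\Big|^4\ll N^2\log q\sum_{q_1q_2=q}\frac{\varphi(q_1)^2}{q_1}\prod_{\ell\mid q_2}(1+\ell^{-1/2})^4.$$
As $\varphi(q_1)\varphi(q_2)\le\varphi(q)$, the last sum is at most
$$\frac{\varphi(q)^2}q\sum_{q_2\mid q}\frac{q_2}{\varphi(q_2)^2}\prod_{\ell\mid q_2}(1+\ell^{-1/2})^4\le\frac{\varphi(q)^2}q\prod_{\ell\mid q}\Big(1+\frac1\ell+O(\ell^{-3/2})\Big).$$
This is $\ll\varphi(q)$, as required.
\end{proof}

\section{Reduction to smooth weights}

From now on the modulus is the prime $p$. In this section we refine the bounds above so that they reflect the position of the interval. This will allow us to replace $\mathbf 1_I$ by a smooth weight in Theorem~\ref{thm:main}.

For $\theta\in\R$ and $X\ge1$, define
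$$W=W(\theta,X):=\min_{a/b}\ \psi(b)\big(1+X|\theta-a/b|\big),$$
the minimum being over reduced fractions. This is nondecreasing in $X$. Since $\psi(b)\ll b^{4/3}$, we have $b(1+X|\theta-a/b|)\gg W^{3/4}$ for every fraction, reduced or not. In other words,
\begin{equation}\label{dioph}
n+X\|n\theta\|\gg W^{3/4}\qquad(n\ge1).
\end{equation}
Consider the lattice
$$\Gamma:=\{(s,X(s\theta-a)):(s,a)\in\Z^2\},$$
of covolume $X$. Its primitive vectors are $\pm(0,X)$ and $\pm(b,bt)$, where $a/b$ is reduced and $t=X(\theta-a/b)$.

Let $\cF$ be the set of coprime pairs $(u,v)\in\Z^2$ with $v\ge1$ and $u\notin\{0,v\}$. For such a pair we always write
$$h:=\max(|u|,v),\qquad s:=v-u.$$
Let $\cT$ be the set of triples $(u,v,z)$ with $(u,v)\in\cF$ and $(s,z)\in\Gamma$.

\begin{lemma}[Counting triples]\label{lem:count}
For $1\le H\le R$, the number of $(u,v,z)\in\cT$ with $h\le H$ and $|z|\le R$ is $\ll HR\,(1/W+H/X)$. Consequently,
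\begin{equation}\label{triples}
\sum_{\substack{(u,v,z)\in\cT\\ h\le H}}\frac1{(h+|z|)^2}\ll\frac{\log2H}W+\frac HX.
\end{equation}
\end{lemma}

\begin{proof}
The point $(s,z)$ lies in $[-2H,2H]\times[-R,R]$ and has $s\ne0$. It arises from at most $3H\varphi(|s|)/|s|$ triples, since $v\le H$ is coprime to $s$. By Lemma~\ref{lem:lattice}, either the rectangle contains $O(HR/X)$ points of $\Gamma$, which is acceptable, or all the relevant points have the form $k(b,bt)$ for a single fraction $a/b$. In the latter case,
$$0<|k|\ll\frac R{b(1+|t|)}\qquad\text{and}\qquad\frac{\varphi(|s|)}{|s|}\le\frac{\varphi(b)}b\le\frac b{\psi(b)},$$
so there are $O(HR/W)$ triples. Splitting $h$ and $h+|z|$ into dyadic ranges now gives \eqref{triples}.
\end{proof}

We will use the following consequence of the triangle inequality:
\begin{equation}\label{Wcompare}
W\Big(\frac cp,\frac pT\Big)\le\Big(1+\frac{|c-c'|}T\Big)W\Big(\frac{c'}p,\frac p{T'}\Big)\qquad(1\le T'\le T\le p).
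\end{equation}

\begin{lemma}[Smooth sums]\label{lem:smooth}
There is a continuous seminorm $\nu$ on the Schwartz space such that, for all Schwartz functions $w$, all $c\in\R$ and all $1\le T\le p$,
$$\cN_p(w[c,T])^4\le\nu(w)^4\,T^2\Big(1+\frac{\log\min(T,p/T)}{W(c/p,p/T)}\Big).$$
\end{lemma}

\begin{proof}
Put $\theta=c/p$ and $X=p/T$.

First suppose that $T\le\sqrt p$. Let $|f|\le1$ be supported on $[c-T,c+T]$, and define $r(\lambda)$ for this segment as in Lemma~\ref{lem:short}. The terms with $\lambda=1$ or $r(\lambda)\le1$ contribute $O(T^2)$ to $\sum r(\lambda)^2$. For any other $\lambda$, a shortest vector $(u,v)$ of the associated lattice has $h\le2T<p$, so it may be taken in $\cF$. It determines $\lambda$, and $r(\lambda)\ll T/h$ as in \eqref{rbound}. A pair $(x,y)$ counted by $r(\lambda)$ satisfies $vx-uy=ap$ for some $a\in\Z$, and then
$$z:=X(s\theta-a)=\frac{u(y-c)-v(x-c)}T$$
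has $|z|\le2h$. Hence \eqref{triples} gives $\cN_p(f)^4\ll T^2(1+(\log T)/W)$. Now cut $w[c,T]$ into pieces centred at the points $c+2jT$. By \eqref{Wcompare}, moving to the $j$th centre decreases $W$ by a factor of at most $1+2|j|$, which is absorbed by the decay of $w$.

Next suppose that $T>\sqrt p$, so that $1\le X<\sqrt p$. Let $Y\ge1$, and let $f(m)=G(m)e(-m\theta)$, where $G$ is supported on $[-Y,Y]$ and has total variation at most $1$ on $\R$. We claim that
\begin{equation}\label{mixed}
\cN_p(f)^4\ll Y^2\Big(1+\frac{\log Y}{W(\theta,Y)}\Big)+\frac{Y^4}p.
\end{equation}
By orthogonality, $\cN_p(f)^4$ is at most the sum of $f(m_1)f(m_2)\overline{f(m_3)f(m_4)}$ over the solutions of $m_1m_2\equiv m_3m_4\not\equiv0\bmod p$. If $Y\ge p$, there are $O(Y^4/p)$ terms, so assume $Y<p$.

Consider the solutions with $m_3m_4-m_1m_2=jp$ for a given $j\ne0$. Then $d=\gcd(m_1,m_3)$ divides $j$, and each $(m_1,m_3)$ extends to $O(dY/\max(|m_1|,|m_3|))$ solutions. This gives $O(Y^2\sum_{d\mid j}1/d)$ solutions. Summing over $0<|j|\le2Y^2/p$ gives $O(Y^4/p)$.

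The solutions with $m_1m_2=m_3m_4$, sorted by the ratio $m_1/m_3=m_4/m_2$, contribute exactly
\begin{equation}\label{equal}
\Big(\sum_{k\ne0}|f(k)|^2\Big)^2+\sum_{(u,v)\in\cF}\Big|\sum_{k\ne0}f(kv)\overline{f(ku)}\Big|^2.
\end{equation}
The inner sum vanishes for $h>Y$. By partial summation it is always
$$\ll\min(Y/h,\|s\theta\|^{-1})\ll\frac Y{h+Y\|s\theta\|}.$$
So \eqref{mixed} follows from \eqref{triples}, with $Y$ in place of both $H$ and $X$.

Finally, split the sequence $f$ in \eqref{dual} into the ranges $|m|\le X$ and $2^{i-1}X<|m|\le2^iX$ for $i\ge1$. For $Y=2^iX$, the right-hand side of \eqref{mixed} is $\ll2^{4i}X^2(1+(\log X)/W(\theta,X))$. The weight on the $i$th piece has total variation $O(4^{-i})$, with a constant controlled by a Schwartz seminorm of $w$. The triangle inequality completes the proof.
\end{proof}

For the rest of the paper, $I$ has midpoint $c$ and length $N\le p$, and
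$$\theta:=\frac cp,\qquad X:=\frac pN,\qquad W:=W(\theta,X),\qquad\cE:=N^2\Big(1+\frac{\log L}W\Big).$$
We fix a fraction $a/b$ attaining the maximum in \eqref{delta}, and put $t:=X(\theta-a/b)$. Since $\Psi(t)\asymp(1+|t|)^{-1}$, we have
\begin{equation}\label{deltaW}
\delta(I)=\frac{\Psi(t)}{\psi(b)}\asymp\frac1W,\qquad\psi(b)(1+|t|)\asymp W.
\end{equation}
In particular, the main term in Theorem~\ref{thm:main} is $\asymp\cE$.

Let $V$ be the indicator function of $[-\frac12,\frac12]$, so that $\mathbf 1_I=V[c,N]$. If $w$ is either $V$ or a Schwartz function, define
$$\kappa_w(\rho,y):=\int_\R w(\rho x-y)\overline{w(x)}\,dx,\qquad\Psi_w(t):=\int_{-1}^1|\kappa_w(\rho,(1-\rho)t)|^2\,d\rho.$$
Comparing with \eqref{Psi}, we see that $\Psi_V=\Psi$. If $|w(x)|\le C(1+|x|)^{-6}$, then
\begin{equation}\label{kappa}
\kappa_w(\rho,y)\ll C^2(1+|y|)^{-4}\qquad(|\rho|\le1),
\end{equation}
because $1+|y|\le(1+|\rho x-y|)(1+|x|)$.

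\begin{proposition}[Smoothing]\label{prop:smooth}
We have $\cM_4(p;I)\ll\cE$. Moreover, for every $\ee>0$ there is a Schwartz function $w$, depending only on $\ee$, such that $\hat w$ has compact support and
$$\cN_p(\mathbf 1_I-w[c,N])\le\ee\,\cE^{1/4},\qquad\big|\|w\|_2^4-1\big|\le\ee,\qquad|\Psi_w-\Psi|\le\ee\Psi.$$
\end{proposition}

\begin{proof}
For $T=2^{-j}N$ we have $\min(T,p/T)\le2^jL$. So \eqref{dyadic}, \eqref{Wcompare} and Lemma~\ref{lem:smooth} give
$$\cN_p(\mathbf 1_I-V_J[c,N])\ll\cE^{1/4}\sum_{j\ge J}2^{-j/2}(1+j)^{1/4}.$$
Taking $J=0$ and applying Lemma~\ref{lem:smooth} to $V_0$ proves the first assertion.

For the second, take $J$ large, and then take $w$ close to $V_J$ in the Schwartz topology with $\hat w$ compactly supported. Lemma~\ref{lem:smooth}, applied to $w-V_J$, gives the first inequality, and the second is clear. We can also arrange that $|w(x)|\ll(1+|x|)^{-6}$ with an absolute constant, and that $\eta:=\|w-V\|_1$ is as small as we please. Then $\kappa_w-\kappa_V\ll\min(1,\eta/|\rho|)$. By \eqref{kappa}, it follows that for all real $t$,
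$$|\Psi_w(t)-\Psi(t)|\ll\int_{-1}^1\frac{(\eta/|\rho|)^{1/2}}{(1+(1-\rho)|t|)^4}\,d\rho\ll\frac{\eta^{1/2}}{1+|t|}.$$
This gives the third inequality.
\end{proof}

\section{The logarithmic term}\label{sec:log}

Let $w$ be either $V$ or a Schwartz function. Implied constants in this section may depend on $w$. For $(u,v)\in\cF$ and $z\in\R$, put
$$K(u,v,z):=\int_\R w\Big(uy-\frac zs\Big)\overline{w\Big(vy-\frac zs\Big)}\,dy,\qquad A(u,v):=\sum_{z:\,(s,z)\in\Gamma}K(u,v,z).$$
Thus $K$ integrates $w(\xi)\overline{w(\zeta)}$ along the line $v\xi-u\zeta=-z$. The involution
\begin{equation}\label{invol}
(u,v,z)\mapsto\operatorname{sgn}(u)\cdot(v,u,-z)
\end{equation}
of $\cT$ preserves $h$, $z/s$ and $|K|$. A change of variable gives $K(u,v,z)=v^{-1}\kappa_w(u/v,z/v)$. Hence, by \eqref{kappa} and \eqref{invol},
\begin{equation}\label{Kbound}
K(u,v,z)\ll h^{-1}(1+|z|/h)^{-4}.
\end{equation}
For fixed $(u,v)$ the admissible values of $z$ are spaced $X$ apart, so $A(u,v)\ll1/h$ for $h\le X$.

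\begin{proposition}\label{prop:log}
For $2\le H\le X$, we have
$$\sum_{\substack{(u,v)\in\cF\\ h\le H}}|A(u,v)|^2=\frac{12}{\pi^2}\frac{\Psi_w(t)}{\psi(b)}\log H+O\Big(W^{-1/2}+\frac HX\Big).$$
\end{proposition}

\begin{proof}
By \eqref{Kbound}, all the terms of $A(u,v)$ apart from one with least $|z|$ add up, in absolute value, to $O(h^{-1}(h/X)^4)$. So, with an error $O((H/X)^4)$, we may replace the left-hand side by
$$\Sigma:=\sum_{\substack{(u,v,z)\in\cT\\ h\le H}}|K(u,v,z)|^2.$$
We have $\Psi_w(t)\ll(1+|t|)^{-1}$ by \eqref{kappa}. Together with \eqref{triples} and \eqref{deltaW}, this shows that $\Sigma$ and the claimed main term are both $\ll(\log X)/W+H/X$. That suffices if $W>(\log X)^2$, or if $X$ is bounded. We therefore assume that $X$ is large and $W\le(\log X)^2$.

The primitive vector $\gamma=(b,bt)$ of $\Gamma$ has sup-norm $|\gamma|\ll W$. Any point of $\Gamma$ outside $\Z\gamma$ has determinant at least $X$ in absolute value with $\gamma$, so its sup-norm is at least $X/(2|\gamma|)\ge|\gamma|$. If the square $[-2R,2R]^2$ contains such a point, then it also contains $\gamma$, and so it contains $O(R^2/X)$ points of $\Gamma$ by Lemma~\ref{lem:lattice}. Hence for $R\ge H'$ there are $O(H'R^2/X)$ triples with $h\le H'$, $|z|\le R$ and $(s,z)\notin\Z\gamma$. By \eqref{Kbound} and dyadic summation, the triples with $(s,z)\notin\Z\gamma$ contribute $O(H/X)$ to $\Sigma$.

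The remaining triples have $b\mid s$ and $z=st$. Put
$$G(\rho):=|\kappa_w(\rho,(1-\rho)t)|^2,\qquad W_0:=b(1+|t|)\gg W^{3/4},$$
and
$$Q(v):=\sum_{\substack{1\le s\le2v,\ b\mid s\\ \gcd(s,v)=1}}G(1-s/v).$$
Since $G(1-s/v)\ll(1+s|t|/v)^{-2}$, comparison with an integral gives $Q(v)\ll v/W_0$. By the symmetry \eqref{invol}, the remaining triples contribute
\begin{equation}\label{online}
2\sum_{v\le H}\frac{Q(v)}{v^2}+O\Big(\frac1{W_0}\Big),
\end{equation}
where the error term corrects for $v=1$.

The function $G$ is bounded and has total variation $O(1)$ on $[-1,1]$, uniformly in $t$. For $w=V$ this holds because the set in \eqref{Psi} increases with $\rho$. For Schwartz $w$, it holds because the derivative of $\kappa_w(\rho,(1-\rho)t)$ with respect to $\rho$ is $\ll(1+|t|)(1+(1-\rho)|t|)^{-2}$.

Now $Q(v)=0$ unless $\gcd(v,b)=1$. In that case, M\"obius inversion gives
$$Q(v)=\sum_{d\mid v}\mu(d)\Big(\frac v{bd}\Psi_w(t)+O(1)\Big)=\frac{\varphi(v)}b\Psi_w(t)+O(\tau(v)).$$
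The error here is also $O(v/W_0)$, since both of the other terms are. So these errors contribute to \eqref{online} an amount
$$\ll\sum_{v\ge1}\frac{\min(\tau(v),v/W_0)}{v^2}\ll\frac{\log2W_0}{W_0}\ll W^{-1/2}.$$
Lastly,
\begin{align*}
\sum_{\substack{v\le H\\ \gcd(v,b)=1}}\frac{\varphi(v)}{v^2}&=\sum_{\substack{d\le H\\ \gcd(d,b)=1}}\frac{\mu(d)}{d^2}\Big(\frac{\varphi(b)}b\log\frac Hd+O(\tau(b))\Big)\\
&=\frac6{\pi^2}\frac b{\psi(b)}\log H+O(\tau(b)).
\end{align*}
Multiplying by $2\Psi_w(t)/b$ gives the main term, with an error $\ll\tau(b)/W_0\ll W^{-1/2}$.
\end{proof}

An error of size $W^{-1/2}$ will always be harmless, whether or not $W$ is large, because
\begin{equation}\label{amgm}
W^{-1/2}\le\frac1{\sqrt{\log Y}}\Big(1+\frac{\log Y}W\Big)\qquad(Y>1).
\end{equation}

\section{Short interval case}

When $N$ is well below $\sqrt p$, no smoothing is needed.

\begin{proposition}\label{prop:shortcase}
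If $2\le N<\sqrt{p/2}$, then
$$\frac{\cM_4(p;I)}{N^2}=2+\frac{12}{\pi^2}\delta(I)\log N+O\Big(\frac1N+W^{-1/2}+\frac{N^2}p\Big).$$
\end{proposition}

\begin{proof}
Take $w=V$, and define $r(\lambda)$ for the interval $I$ as in Lemma~\ref{lem:short}. We have $\sum_\lambda r(\lambda)=N^2+O(N)$ and $r(1)=N+O(1)$. Removing the principal character from $\sum_\lambda r(\lambda)^2$, we get
$$\cM_4(p;I)=2N^2+\sum_{\lambda\ne1}r(\lambda)(r(\lambda)-1)+O\Big(N+\frac{N^4}p\Big).$$
Every $\lambda\ne1$ with $r(\lambda)\ge2$ is congruent to $u/v$ for some $(u,v)\in\cF$ with $h\le N$. Since $2N^2<p$, these pairs give distinct nonzero residues, none of which is $1$.

Fix such a pair. The solutions of $vx\equiv uy\bmod p$ lie on the lines $vx-uy=a'p$ with $a'\in\Z$. In the coordinates $(x,y)=(c+N\xi,c+N\zeta)$, these are the lines $v\xi-u\zeta=-z$ with $(s,z)\in\Gamma$. Only a line with $|z|\le h$ can meet $[-\frac12,\frac12]^2$, and there is at most one of these because $X>2N$. If there is none, then $r(u/v)=A(u,v)=0$. If there is one, then its integer points $(x,y)$ form a progression with difference $(u,v)$, and so $r(u/v)=NA(u,v)+O(1)$. In that case
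$$r(u/v)(r(u/v)-1)=N^2A(u,v)^2+O(N/h).$$
By Lemma~\ref{lem:count} with $R=H$ dyadic, these error terms add up to $O(N^2(1/W+N/X))$. The result follows from Proposition~\ref{prop:log} with $H=N$.
\end{proof}

\section{Long interval case}

It remains to treat $N\gg\sqrt p$. Here we work with the dual sum in \eqref{dual}.

\begin{proposition}\label{prop:longcase}
Fix $C\ge1$ and a Schwartz function $w$ such that $\hat w$ has compact support. If $X\to\infty$ with $X\le C\sqrt p$, then
$$\frac{\cN_p(w[c,N])^4}{N^2}=2\|w\|_2^4+\frac{12}{\pi^2}\frac{\Psi_w(t)}{\psi(b)}\log X+o\Big(1+\frac{\log X}W\Big).$$
\end{proposition}

\begin{proof}
Implied constants may depend on $C$ and $w$. Let $g=\hat w$ be supported on $[-B,B]$, and let $f(m)=g(m/X)e(-m\theta)$. We may assume $4BX<p$. Fix a small $\eta>0$, and call a quantity \emph{negligible} if it is
$$X^2\big(O(\eta)+O_\eta(W^{-1/2})+o_\eta(1)\big).$$
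By \eqref{dual} and \eqref{amgm}, it is enough to evaluate $\cN_p(f)^4$ up to a negligible error, and then let $\eta\to0$.

We first record a bound that will be used twice. For $d,j\ge1$, it follows from \eqref{dioph} that
$$\min\Big(\frac Xd,\frac1{\|dj\theta\|}\Big)\ll\frac{jX}{dj+X\|dj\theta\|}\ll\frac{jX}{d+W^{3/4}}.$$
Therefore
\begin{equation}\label{geom}
\sum_{d\ge1}\frac1d\min\Big(\frac Xd,\frac1{\|dj\theta\|}\Big)\ll jXW^{-1/2}.
\end{equation}

By orthogonality,
\begin{equation}\label{expand}
\cN_p(f)^4=\sum_{\substack{m_1m_2\equiv m_3m_4\bmod p\\ m_1m_2m_3m_4\ne0}}f(m_1)f(m_2)\overline{f(m_3)f(m_4)}-\frac1{p-1}\Big|\sum_{m\ne0}f(m)\Big|^4.
\end{equation}
Since $W\le1+X\|\theta\|$, we have $\sum_{m\ne0}f(m)\ll\min(X,\|\theta\|^{-1})\ll X/W$. So the last term in \eqref{expand} is negligible. We split the other sum according to whether the congruence is an equation.

\subsection*{Case 1: \texorpdfstring{$m_1m_2=m_3m_4$}{equal products}}
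These terms are given by \eqref{equal}. By Plancherel's theorem, the first term there is $(\|w\|_2^4+o(1))X^2$.

Consider next the pairs $(u,v)\in\cF$ with $h\le\eta X$. The Fourier transform of $z\mapsto K(u,v,z)$ at the point $y$ is
$$\iint w(\xi)\overline{w(\zeta)}\,e(y(v\xi-u\zeta))\,d\xi\,d\zeta=g(-vy)\overline{g(-uy)}.$$
Poisson summation therefore gives
$$\sum_{k\in\Z}f(kv)\overline{f(ku)}=XA(u,v).$$
The term $k=0$ is $O(1)$, and $A(u,v)\ll1/h$. So omitting this term changes the square of the absolute value by $O(X/h)$, which sums to $O(\eta X^2)$. By Proposition~\ref{prop:log}, the pairs with $h\le\eta X$ contribute
$$\frac{12}{\pi^2}\frac{\Psi_w(t)}{\psi(b)}X^2\log X$$
plus a negligible amount.

For the pairs with $h>\eta X$, expand the square as a sum over $k,k'$ with $0<|k|,|k'|\le B/\eta$. The terms $k=k'$ give the sum of $|f(m)f(m')|^2$ over all nonzero $m,m'$ whose ratio has height greater than $\eta X$. Only $O(\eta X^2)$ pairs $(m,m')$ in the support are excluded by the height condition. So these terms contribute a second $\|w\|_2^4X^2$, up to a negligible error.

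For fixed $k\ne k'$, we must bound
$$\sum_{\substack{(u,v)\in\cF\\ h>\eta X}}F\Big(\frac uX,\frac vX\Big)e\big((k-k')(u-v)\theta\big),$$
where $F$ is smooth, is supported on $[-B,B]^2$, and depends only on $g,k,k'$. Once $\eta X\ge1$, the condition $u\notin\{0,v\}$ follows from $\gcd(u,v)=1$. We detect the latter by M\"obius inversion, and apply partial summation in $u$ for each fixed $v$. This gives the bound
$$\ll_\eta\sum_{d\le BX}\frac Xd\min\Big(\frac Xd,\frac1{\|d(k-k')\theta\|}\Big),$$
which is negligible by \eqref{geom}. Thus Case~1 accounts for the whole main term.

\subsection*{Case 2: \texorpdfstring{$m_1m_2\ne m_3m_4$}{unequal products}}
Put
$$S=m_1+m_2-m_3-m_4,\qquad P=m_3m_4-m_1m_2.$$
Then $|S|\le4BX$ and $|P|\le2B^2X^2$, and $P=jp$ with $0<|j|\ll1$. We may fix $j$. No $m_i$ can vanish, since $p$ does not divide a product of two nonzero integers of size at most $BX$. So we need to show that
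$$\sum_Se(-S\theta)R(S)$$
is negligible, where $R(S)$ is the sum of $g(m_1/X)g(m_2/X)\overline{g(m_3/X)g(m_4/X)}$ over all integer quadruples with the given $S$ and $P$.

Write $(m_1,m_2,m_3,m_4)=(m,\,m+S-x-y,\,m-x,\,m-y)$. The equation for $P$ becomes
\begin{equation}\label{identity}
xy=mS+P,
\end{equation}
as in \cite[Lemma~3.2]{WX}. Here $|x|,|y|\le2BX<p$, so $R(0)=0$. For $S\ne0$ we have $p\nmid S$, so $\gcd(S,P)$ divides $j$.

Suppose first that $0<|S|\le\eta X$. If $\eta$ is small enough, then $|mS|\le p/2$, and so $|xy|\ge p/2$ and $|x|\gg X$. By \eqref{identity}, $\gcd(x,S)$ divides $j$, and $m$ is determined modulo $|x|/\gcd(x,S)$. Each $x$ thus gives $O(1)$ solutions, whence $R(S)\ll X$. These $S$ contribute $O(\eta X^2)$.

Now let $\eta X<|S|\le4BX$, and put $\sigma=S/X$. Eliminating $m$, we have
$$R(S)=\sum_{xy\equiv P\bmod|S|}\Phi_\sigma\Big(\frac xX,\frac yX\Big),$$
where
$$\Phi_\sigma(\xi,\zeta):=g(\alpha)g(\alpha+\sigma-\xi-\zeta)\overline{g(\alpha-\xi)g(\alpha-\zeta)},\qquad\alpha:=\frac{\xi\zeta-P/X^2}\sigma.$$
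The function $\Phi_\sigma$ is supported on $[-2B,2B]^2$, and each of its derivatives in $\xi,\zeta,\sigma$ is $O_\eta(1)$. By Poisson summation,
$$R(S)=\frac1{\sigma^2}\sum_{k,l\in\Z}\hat\Phi_\sigma\Big(\frac k{|\sigma|},\frac l{|\sigma|}\Big)\mathcal C(k,l),\qquad\mathcal C(k,l):=\sum_{\substack{x,y\bmod|S|\\ xy\equiv P}}e\Big(\frac{kx+ly}{|S|}\Big).$$
Sorting by $d=\gcd(x,S)$, we find that
$$\mathcal C(k,l)=\sum_{d\mid\gcd(S,j,l)}d\,\operatorname{Kl}\Big(k,\frac{lP}{d^2};\frac{|S|}d\Big),$$
where $\operatorname{Kl}(k,n;r)$ is the sum of $e((kx+n\bar x)/r)$ over $x\in(\Z/r\Z)^\times$. Weil's bound \cite[Corollary~11.12]{IK} states that
$$|\operatorname{Kl}(k,n;r)|\le\tau(r)\gcd(k,n,r)^{1/2}r^{1/2}.$$
For $(k,l)\ne(0,0)$ the relevant gcd is at most $|j|(|k|+|l|)$. So the nonzero frequencies contribute $O_\eta(X^{2/3})$ to $R(S)$. Since $\operatorname{Kl}(0,0;r)=\varphi(r)$, we conclude that
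$$R(S)=X\,\frac{\hat\Phi_\sigma(0,0)}{|\sigma|}\sum_{d\mid j}\ \sum_{d':\,dd'\mid S}\frac{\mu(d')}{d'}+O_\eta(X^{2/3}).$$
The function $\hat\Phi_\sigma(0,0)/|\sigma|$ has size and total variation $O_\eta(1)$ on $\eta\le|\sigma|\le4B$. Partial summation over the multiples $S$ of $dd'$ now gives
$$\sum_{|S|>\eta X}e(-S\theta)R(S)\ll_\eta X\sum_{d\mid j}\sum_{d'\ge1}\frac1{d'}\min\Big(\frac X{d'},\frac1{\|dd'\theta\|}\Big)+X^{5/3}.$$
This is negligible by \eqref{geom}, and the proposition follows.
\end{proof}

We can now prove the remaining results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any sequence of pairs $(p,I)$ with $L\to\infty$. By \eqref{deltaW}, we must show that the error is $o(\cE)$. Passing to a subsequence, we may assume that either $N/\sqrt p\to0$, or $X\le C\sqrt p$ for some fixed $C$.

In the first case $L=N$ eventually, and the result follows from Proposition~\ref{prop:shortcase} and \eqref{amgm}.

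In the second case $\log X=\log L+O_C(1)$. Let $0<\ee<1$, and choose $w$ as in Proposition~\ref{prop:smooth}. That proposition and the triangle inequality give
$$\cM_4(p;I)=\cN_p(w[c,N])^4+O(\ee\cE).$$
Inserting Proposition~\ref{prop:longcase}, and using the other two properties of $w$, we obtain
$$\cM_4(p;I)=\Big(2+\frac{12}{\pi^2}\delta(I)\log L\Big)N^2+O(\ee\cE)+o(\cE),$$
where the implied constant is absolute. Since $\ee$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:box}]
By orthogonality and H\"older's inequality, the error term is at most $\prod_{i=1}^4\cM_4(q;I_i)^{1/4}$ in absolute value, with equality when the four intervals coincide. So the first assertion follows from Theorem~\ref{thm:upper}, and for $q=p$ the least admissible constant is
$$\sup_I\frac{\cM_4(p;I)}{N^2\log p}.$$
By periodicity we may restrict to $N\le p$. Intervals with $L\le\log p$ give a ratio $o(1)$, by Proposition~\ref{prop:smooth}. For the others, Theorem~\ref{thm:main} gives a ratio of at most $12/\pi^2+o(1)$, because $\delta(I)\le2$ and $L\le\sqrt p$. This value is attained asymptotically by $I=[-\sqrt p,\sqrt p]\cap\Z$, for which $\delta(I)=2$ and $L\asymp\sqrt p$.
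\end{proof}

\end{document}
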